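\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[shortlabels]{enumitem}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\indeg}{in}
\title{Every $(d(d+1),\,cd/\log d)$-connected graph\\ is globally rigid in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Villányi proved that $d(d+1)$-connected graphs are globally rigid in $\R^d$. Using transcendence degree, we show that it suffices for every cut made of vertices and edges to have weight at least $d(d+1)$, where an edge has weight $1$ and a vertex has weight $cd/\log d$. Thus vertex cuts of size $O(d\log d)$ are allowed. The threshold $d(d+1)$ is best possible, and the vertex weight is optimal up to a factor $O(\log d)$. With the threshold $(1+\delta)d(d+1)$ we obtain a linear vertex weight, which is the optimal order. Both results have analogues for packings of rigid spanning subgraphs.
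\end{abstract}

\section{Introduction}

Lovász and Yemini \cite{LY} showed that $6$-connectivity forces rigidity in the plane, and conjectured that $d(d+1)$-connectivity does so in $\R^d$. Villányi \cite{V} confirmed this in a strong form: $d(d+1)$-connected graphs are globally rigid in $\R^d$. For $d\ge2$ the constant cannot be lowered. However, the examples of \cite{LY} that show this have small \emph{edge} cuts. An edge between two rigid bodies removes one degree of freedom, whereas a shared vertex can remove $d$. One may therefore expect that much smaller vertex cuts can be tolerated.

For $w\ge1$, call a graph $G$ with more than $k$ vertices \emph{$(k,w)$-connected} if $G-Z-F$ is connected for all $Z\subseteq V(G)$ and $F\subseteq E(G)$ with
\[ w|Z|+|F|<k. \]
For $w=1$ this is $k$-connectivity. The condition becomes weaker as $w$ grows, and it permits vertex cuts of size $\lceil k/w\rceil$. We prove the following.

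\begin{theorem}\label{main1}
There is an absolute constant $c>0$ such that, for all $d\ge2$, every $\bigl(d(d+1),\max\{1,cd/\log d\}\bigr)$-connected graph is globally rigid in $\R^d$.
\end{theorem}

\begin{theorem}\label{main2}
For every $\delta>0$ there is $c_\delta>0$ such that, for all $d\ge2$, every $\bigl((1+\delta)d(d+1),\max\{1,c_\delta d\}\bigr)$-connected graph is globally rigid in $\R^d$.
\end{theorem}

Theorem \ref{main1} contains the theorem of \cite{V}. It keeps the sharp bound on edge cuts and lowers the bound on vertex cuts from $d(d+1)$ to $O(d\log d)$. In Theorem \ref{main2} the latter bound is $O_\delta(d)$. Theorem \ref{main1} is false with vertex weight $d/2+2$, as we show in Section \ref{sec:rig}. We have not been able to decide whether its logarithm can be removed. The constants $c$ and $c_\delta$ are small, so the improvement concerns large $d$; for bounded $d$ we simply invoke \cite{V}.

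The closest earlier results are as follows. Mixed connectivity of this kind was studied by Kaneko and Ota \cite{KO}. Jackson and Jordán \cite{JJ} proved that $(6,2)$-connected graphs are globally rigid in $\R^2$. Cheriyan, Durand de Gevigney and Szigeti \cite{CDS} found $\kappa$ edge-disjoint spanning subgraphs, each rigid in $\R^2$, in every $(6\kappa,2\kappa)$-connected graph. In $\R^3$, Jackson, Jordán and Villányi \cite{JJV} lowered the required connectivity when each edge lies in a $K_4$ or a $K_5$. In general dimension, Bai, Bang-Jensen and Yan \cite{BBY}, improving on \cite{GJKV}, showed that $\kappa d(d+1)$-connected graphs have $\kappa$ edge-disjoint rigid spanning subgraphs. For large $d$ we strengthen this result as well.

Section \ref{sec:pre} collects the tools. Section \ref{sec:prop} contains the main work, a bound on the degrees of freedom of a closed graph. We deduce Theorems \ref{main1} and \ref{main2} in Section \ref{sec:proof} and the packing theorem in Section \ref{sec:ext}. Section \ref{sec:conc} contains two further remarks.

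\section{Preliminaries}\label{sec:pre}

Throughout, $d\ge2$, $D=d+1$ and $K=d(d+1)$, so that $\binom D2=K/2$. Graphs are finite and simple unless we call them multigraphs. For a function $f$ and a set $S$ we write $f(S)=\sum_{a\in S}f_a$.

\subsection{Rigidity and motions}\label{sec:rig}

We use the standard notions of generic rigidity and global rigidity, as in \cite{V,W96}. Let $r_d$ be the rank function of the $d$-dimensional rigidity matroid. For a graph $H=(V,E)$ put $\phi(H)=d|V|-r_d(H)$. If $|V|\ge D$, then $\phi(H)\ge K/2$, with equality exactly when $H$ is rigid in $\R^d$.

A pair $\{u,v\}$ is \emph{linked} if adding $uv$ does not raise the rank. Adding all linked pairs gives the \emph{closure} of $H$, and $H$ is \emph{closed} if it equals its closure. The gluing lemma and the $0$- and $1$-extension operations give two properties of a closed graph $H$.
\begin{enumerate}[(C1)]
\item The union of two cliques with at least $d$ common vertices is a clique. In particular, a vertex outside a maximal clique has fewer than $d$ neighbours in it.
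\item If $v\notin W$ has $j$ neighbours in $W$, then $r_d(H[W+v])-r_d(H[W])\ge\min(j,d)$. The difference is at least $d+1$ if $j>d$ and these neighbours do not form a clique.
\end{enumerate}

We work in homogeneous coordinates. Let $p:V\to\R^D$ be \emph{generic}, that is, let its coordinates be algebraically independent over $\Q$. A \emph{motion} is a map $q:V\to\R^D$ such that
\begin{equation}\label{motion}
\langle p_u,q_v\rangle+\langle p_v,q_u\rangle=0\qquad\text{whenever $u=v$ or $uv\in E$.}
\end{equation}
After dividing $p_v$ and $q_v$ by the last coordinate of $p_v$, we may write $p_v=(x_v,1)$ and $q_v=(\dot x_v,-\langle x_v,\dot x_v\rangle)$. The edge equations become the usual ones, $\langle x_u-x_v,\dot x_u-\dot x_v\rangle=0$. Hence the motions form a space of dimension $\phi(H)$, and a pair is linked exactly when all motions satisfy its equation. On a clique with at least $D$ vertices, a motion has the form $q_v=Sp_v$ for a unique skew-symmetric matrix $S$.

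The following familiar example limits the vertex weight. Arrange $n>K/2$ cliques of size $k+2d$ in a ring, so that consecutive cliques share $d-1$ vertices and the shared sets are pairwise disjoint. Deleting fewer than $2d-2$ vertices and fewer than $k$ edges leaves this graph $G$ connected. So $G$ is $(k,w)$-connected whenever $w(2d-2)\ge k$, for instance when $k=K$ and $w=d/2+2$. The edges inside the shared sets are independent. Extending them to a base and counting clique by clique gives
\[ \phi(G)\ge n\Bigl(\tbinom{d+1}2+\tbinom{d-1}2-d(d-1)\Bigr)=n>K/2, \]
so $G$ is not rigid.

\subsection{Weakly globally linked pairs}

A pair of vertices is \emph{weakly globally linked} in $G$ if there is a generic framework of $G$ in $\R^d$ such that all equivalent frameworks give the pair the same distance.

\begin{lemma}[\cite{JV}]\label{wgl}
(a) If $\{u,v\}$ is weakly globally linked in $G$ and $G+uv$ is globally rigid, then so is $G$.

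(b) If $\{u,v\}$ is linked in $G[V_0]$ and some $u$-$v$ path of $G$ is internally disjoint from $V_0$, then $\{u,v\}$ is weakly globally linked in $G$.
\end{lemma}

A vertex is \emph{simplicial} if its neighbours form a clique.

\begin{lemma}[\cite{V}]\label{vill}
Let $G$ be a $(d+1)$-connected graph in which every weakly globally linked pair is adjacent.

(a) Distinct maximal cliques of $G$ share at most $d-1$ vertices.

(b) Every non-empty induced subgraph $G'$ has a vertex that is simplicial in $G'$ or has degree less than $K$ in $G'$.
\end{lemma}

Part (a) is \cite[Claim 4.2]{V}, whose proof uses only these hypotheses. If (b) failed, then by (a) and \cite[Lemma 3.2]{V} there would be an ordering $\pi$ of $V(G')$ for which the subgraph $G'_\pi$ constructed there has at least $d|V(G')|$ edges. This subgraph is independent by \cite[Lemma 4.1]{V}, applied to an ordering of $V(G)$ that begins with $\pi$. That is impossible.

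\subsection{Two dimension counts}

The first lemma is a form of Whiteley's theorem on liftings of generic pictures \cite{W89}. We include a short proof.

\begin{lemma}\label{scene}
Let $\B$ and $Y$ be finite sets, let $I\subseteq\B\times Y$, and let $\bar p:Y\to\R^n$ be generic, where $n\ge1$. Let $L$ be the solution space of the system
\[ z_u=\langle\sigma_B,\bar p_u\rangle\qquad((B,u)\in I) \]
in the unknowns $\sigma_B\in\R^n$ and $z_u\in\R$. Put $B$ and $B'$ in the same \emph{class} if $\sigma_B=\sigma_{B'}$ throughout $L$. Let $\tau$ be the number of classes, and let $J$ be the set of pairs (class of $B$, $u$) with $(B,u)\in I$. Then $\dim L=n\tau+|Y|-|J|$.
\end{lemma}

\begin{proof}
Identifying the $\sigma_B$ within each class leaves $|J|$ equations in $n\tau+|Y|$ unknowns, with the same solutions. We show that they are independent, working over $\Q(\bar p)$. If they are not, take a dependence $(\omega_{C,u})$ with minimal support. Thus $\sum_C\omega_{C,u}=0$ for each $u$, and $\sum_u\omega_{C,u}\bar p_u=0$ for each class $C$.

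Let $(\sigma,z)$ be a solution. Differentiate all the equations with respect to the $j$th coordinate of one point $\bar p_u$, and add them with coefficients $\omega$. The derivatives of $\sigma$ and $z$ cancel, leaving $\sum_C\omega_{C,u}\sigma_C^{(j)}=0$. Hence $(\omega_{C,u}\sigma_C^{(j)})$ is again a dependence, and by minimality it is a multiple of $\omega$. So in every solution $\sigma_C$ is the same for all classes in the support of $\omega$. There are at least two such classes, a contradiction.
\end{proof}

The second lemma concerns varieties similar to those of the orthogonal representations in \cite{LSS}.

\begin{lemma}\label{bilinear}
Let $\F$ be an algebraically closed field and $(X,E')$ a graph with ordered edges. For $v\in X$ let $W_v\subseteq\F^D$ be a subspace of codimension $r_v$, and for $uv\in E'$ let $M_{uv}$ be a $D\times D$ matrix. Suppose that, for every edge $uv$,
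\begin{equation}\label{rankcond}
r_u+r_v+\#\{\text{earlier edges incident with $u$ or $v$}\}<\rank M_{uv}.
\end{equation}
Then the variety of all $(z_v)\in\prod_vW_v$ with $\langle z_u,M_{uv}z_v\rangle=0$ for $uv\in E'$ has dimension at most $D|X|-\sum_vr_v-|E'|$.
\end{lemma}

\begin{proof}
Impose the equations in order. Let $\mathcal V$ be a component of the variety obtained just before $uv$, and pick a point of $\mathcal V$ that lies on no other component. Keep all its vectors except $z_u$ and $z_v$ fixed. The admissible pairs $(z_u,z_v)$ form a product of two subspaces whose codimensions add up to less than $\rank M_{uv}$. This product is irreducible, so it lies in $\mathcal V$, and the new bilinear form does not vanish on it. Hence each equation lowers the dimension of every component.
\end{proof}

\section{Degrees of freedom of closed graphs}\label{sec:prop}

We choose integers $k,w,t$ in one of two ways.
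\begin{enumerate}[(I)]
\item $k=K$, \ $w=\lceil c_0d/\log d\rceil$, \ $t=40w$.
\item $k=\lceil(1+\delta)K\rceil$, \ $w=\lceil c_0d\rceil$, \ $t=\lceil40/\delta\rceil w$, \ where $0<\delta\le1$.
\end{enumerate}
Here $c_0>0$ is a sufficiently small constant, absolute in (I) and depending on $\delta$ in (II), and $d$ is sufficiently large in terms of these constants. Put
\[ \eps=t/d,\qquad\beta=\lceil k/w\rceil,\qquad\gamma=K/(d+t). \]
Then $\eps$ is as small as we wish, and in case (I) so is $\eps\log d$. Also
\[ K\le k\le2K,\qquad d^{0.99}\le w\le t/40,\qquad\max\{d+1,2w+2\}\le\beta\le3d^{1.01}. \]
All implied constants in this section are absolute.

Let $H=(V,E)$ be a closed graph. A \emph{body} is a maximal clique with at least $\beta$ vertices, and $\B$ is the set of bodies. A vertex is a \emph{pin} if it lies in two or more bodies, and \emph{free} if it lies in none. Let $U$ be the set of free vertices, and let $n_0$ be the number of free vertices of degree less than $d^2-d^{3/2}$.

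For a body $B$, let $P(B)$ be its set of pins and let $B^\circ=B\setminus P(B)$. The sets $B^\circ$ are pairwise disjoint. Let $\capa(B)$ be the largest size of a set of edges between $B^\circ$ and $V\setminus B$ with maximum degree at most $w$, and put
\[ \ell(B)=\max\{0,\;k-2w|P(B)|-\capa(B)\}. \]

\begin{proposition}\label{prop}
Every closed graph $H$ satisfies
\[ 2\phi(H)\le\frac Kk\Bigl(\sum_{B\in\B}\ell(B)+d^{3/2}n_0\Bigr). \]
\end{proposition}

The idea is to estimate, in two ways, the number of parameters in a generic motion of the bodies. Each edge constrains the positions of its ends in terms of this motion. Since the positions are generic, every independent constraint forces one more parameter into the motion. When the constraints are far from independent, the motion has low rank locally, and we show that it then has few parameters.

\subsection{Free vertices}

For $v\notin U$, let $f_v$ be the number of free neighbours of $v$. The next proof adapts the random ordering argument of \cite{V}.

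\begin{lemma}\label{free}
$\displaystyle d^{3/2}n_0+2\eps\sum_{v\notin U}\min(f_v,w)\ge4d|U|$.
\end{lemma}

\begin{proof}
Suppose not. Then $U\ne\emptyset$, $n_0<4d^{-1/2}|U|$ and $\sum\min(f_v,w)\le d^2|U|/w$. Hence
\begin{equation}\label{few}
\sum_{v\notin U}\min(f_v,\beta)\le\frac\beta w\cdot\frac{d^2}w|U|\le\beta d^{0.02}|U|.
\end{equation}
Start with $W=V\setminus U$ and with the set $U'$ of free vertices of degree at least $d^2-d^{3/2}$. As long as possible, remove from $W$ a vertex with fewer than $\beta$ neighbours in $U'$, or remove from $U'$ a vertex with at least $d^{3/2}$ neighbours outside $U\cup W$.

Each vertex $u$ removed from $U'$ is incident with at least $d^{3/2}$ edges $uv$ such that $v$ left $W$ while $u$ was still in $U'$. Each $v$ lies on at most $\min(f_v,\beta)$ such edges. So at the end \eqref{few} gives $|U\setminus U'|=o(|U|)$ as $d\to\infty$, and $|W|\le d^{0.02}|U|$. Moreover, each vertex of $W$ has at least $\beta$ neighbours in $U'$, and each $u\in U'$ has $n_u\ge d^2-2d^{3/2}$ neighbours in $U\cup W$.

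From now on we work in $H[U\cup W]$. Give the vertices independent uniform labels in $[0,1]$, and call a vertex a \emph{seed} if its label is at most $\xi=(1+d^{-1/4})/d$. List the seeds in order of label, then the rest of $U'$, then the rest of $W$. The \emph{excess} of a listed vertex is the increase in $r_d$ when it is added to its predecessors, minus $d$. Unlisted vertices have excess $0$. The total excess is never positive. We now bound its expectation using (C2).

A vertex of $U\setminus U'$ has expected excess at least $-\xi d\ge-2$. A vertex of $W$ that is not a seed is preceded by at least $\beta$ free neighbours, and these cannot form a clique. So a vertex of $W$ has expected excess at least $1-\xi-\xi d\ge-2d^{-1/4}$.

Let $u\in U'$, and let $j$ be the number of its neighbours with smaller label. Then $j$ is uniform on $\{0,\dots,n_u\}$. By Chernoff's bound, $u$ has more than $d$ seed neighbours with probability $1-e^{-\Omega(\sqrt d)}$. In that case its first $\min(j,d+1)$ neighbours, in order of label, precede it in the list. If its first $d$ neighbours form a clique, then by (C1) they lie together with $u$ in a unique maximal clique, which has fewer than $\beta$ vertices. So its first $d+1$ neighbours form a clique with probability at most $\beta/(n_u-d)=o(1)$. Therefore $u$ has expected excess at least
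\[ -\frac{K/2}{n_u+1}+1-o(1)\ge\frac12-o(1). \]
The expected total excess is thus at least $(\frac12-o(1))|U|>0$, a contradiction.
\end{proof}

If there are no bodies, then Lemma \ref{free} gives $d^{3/2}n_0\ge4\phi(H)$, which proves the proposition. We assume from now on that $\B\neq\emptyset$.

\subsection{Hubs, arcs and bars}

For each body $B$, choose $\min\{\capa(B),k\}$ edges between $B^\circ$ and $V\setminus B$ with maximum degree at most $w$. Direct them away from $B$ and call them \emph{demands}. Each vertex sends at most $w$ demands.

Let $V^\circ=\bigcup_BB^\circ$. Choose $Y_1\subseteq V^\circ$ to maximise
\[ \#\{\text{demands from $V^\circ\setminus Y_1$ to $Y_1$}\}-t|Y_1|/2. \]
Put $X=V^\circ\setminus Y_1$, and let $\indeg(u)$ be the number of demands from $X$ to $u$. Moving a single vertex into or out of $Y_1$ shows that
\[ \indeg(u)\ge t/2\quad(u\in Y_1),\qquad\indeg(u)\le t/2+w\quad(u\in X). \]
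The vertices of $Y=V\setminus X$ are called \emph{hubs}. They are the vertices of $Y_1$, the pins and the free vertices. For each hub that is not free, fix one body containing it as its \emph{home}.

A \emph{bar} is an edge inside $X$ that carries a demand in at least one direction. Let $m$ be the number of bars. We also define a set $A$ of \emph{arcs}. Each arc has a body and a head, and the head is a hub.
\begin{itemize}
\item The \emph{proper arcs} are the demands from $X$ to $Y$, together with at most $w$ further edges from each $v\in X$ to free vertices. The latter are chosen so that $v$ is the tail of at least $\min(f_v,w)$ arcs. The body of a proper arc is the body containing its tail.
\item For each pin $u$ and each body $B\ni u$ other than its home, there is one \emph{pin arc} with body $B$, head $u$ and no tail.
\end{itemize}
Each vertex of $X$ is incident with at most $t/2+3w\le t$ bars and arcs in total.

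Put $b_a=1$ if the arc $a$ is a demand, and $b_a=0$ otherwise. Define
\[
s_a=\begin{cases}5w&\text{if $a$ is a pin arc,}\\ 20\eps+2w/\indeg(u)&\text{if $a$ has head $u\in Y_1$,}\\ 20\eps&\text{otherwise,}\end{cases}
\qquad\mu=\frac Kk(b+s),\qquad\lambda=16\eps.
\]
Let $\pi$ be the number of pin arcs. Then $\sum_B|P(B)|\le2\pi$, and counting demands gives
\[ k|\B|-\sum_B\ell(B)\le b(A)+2m+w|Y_1|+4w\pi. \]
Since $\lambda\le0.1$, we also have
\begin{align*}
(1-\lambda)(b+s)(A)&\ge b(A)+2\eps(|A|-\pi)+1.8w|Y_1|+4.5w\pi\\
&\ge b(A)+w|Y_1|+4w\pi+2\eps\sum_{v\notin U}\min(f_v,w).
\end{align*}
Combine these inequalities with Lemma \ref{free} and multiply by $K/k\in[\frac12,1]$. This gives
\begin{equation}\label{count}
(1-\lambda)\mu(A)+2m\ge K|\B|+2d|U|-\frac Kk\Bigl(\sum_B\ell(B)+d^{3/2}n_0\Bigr).
\end{equation}

\subsection{A generic motion}

Take a basis of the motion space defined over $\Q(p)$. Let $q$ be a combination of it whose coefficients are algebraically independent over $\Q(p)$. Since $H$ is closed, no non-adjacent pair satisfies the equation in \eqref{motion}. Let $S_B$ be the skew-symmetric matrix of $q$ on the body $B$. Distinct bodies then have distinct matrices.

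For an arc $a$ with body $B$ and head $u$, put
\[ y_a=q_u-S_Bp_u. \]
For a pin arc, $y_a=0$. For a proper arc with tail $v$, \eqref{motion} says that $\langle p_v,y_a\rangle=0$. Here $y_a\ne0$, as otherwise $u$ would be adjacent to all of $B$.

A \emph{star} of a set $A'\subseteq A$ is either a single pin arc of $A'$ or the set of all arcs of $A'$ with a given tail. The \emph{rank} of a star is the rank of its vectors $y_a$. Let $R(A')$ be the sum of the ranks of the stars of $A'$. Replacing $(p,q)$ by $(g^{-\top}p,gq)$ for a suitable $g\in GL_D(\Q)$, we may assume the following.
\begin{enumerate}[(G)]
\item If a set of arcs with a common tail has rank $r$, then projection to the first $r$ coordinates is injective on the span of its vectors $y_a$.
\end{enumerate}

A \emph{substructure} $T=(\B_T,Y_T,A_T)$ consists of a non-empty set of bodies, a set of hubs, and a set of arcs with bodies in $\B_T$ and heads in $Y_T$. Write $T_0=(\B,Y,A)$. Consider the entries of the matrices $S_B$ with $B\in\B_T$ and of the vectors $q_u$ with $u\in Y_T$. Let $h(T)$ be their transcendence degree over $\F_0=\Q(p_u:u\in Y)$, and let $\phi_T$ be their transcendence degree over $\Q(p)$.

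Thus $\phi_T$ is the dimension of the corresponding projection of the motion space. In particular $\phi_{T_0}=\phi(H)$. If $|\B_T|\ge2$, then $\phi_T\ge K/2+1$, because the projection contains all trivial motions and a non-trivial one.

For a bar $uv$ with $u\in B$ and $v\in B'$, put $M_{uv}=S_B-S_{B'}$. Then $\langle p_u,M_{uv}p_v\rangle=0$.

\begin{lemma}\label{lower}
Let $T$ be a substructure, and for $v\in X$ let $r_v$ be the rank of the star of $A_T$ with tail $v$. If $E'$ is an ordered set of bars between bodies of $T$ that satisfies \eqref{rankcond}, then
\[ h(T)\ge\phi_T+R(A_T)+|E'|. \]
\end{lemma}

\begin{proof}
Adjoin to $\F_0$ both the entries above and the points $p_v$, $v\in X$. Adjoining the points first shows that the transcendence degree is $D|X|+\phi_T$. Adjoining them last shows, by Lemma \ref{bilinear}, that it is at most $h(T)+D|X|-R(A_T)-|E'|$.
\end{proof}

Call a bar \emph{short} if $\rank M_{uv}<2t$, and let $m'$ be the number of short bars. The other bars satisfy \eqref{rankcond} in any order, so
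\begin{equation}\label{low}
h(T_0)\ge\phi(H)+R(A)+m-m'.
\end{equation}

\begin{lemma}\label{short}
$h(T_0)\le K|\B|/2+d|U|-m'/\lambda$.
\end{lemma}

\begin{proof}
The rank $r$ of a skew-symmetric $D\times D$ matrix is even, and the matrices of that rank form a variety of dimension $K/2-\binom{D-r}2\le rD$.

View the short bars as a multigraph on $\B$. Suppose that some $n\ge2$ bodies span at least $4tD(n-1)$ edges. Take a minimal such set, and regard it as a substructure $T$ without hubs. By the theorem of Tutte and Nash-Williams, it carries $4tD$ edge-disjoint spanning trees. Let $\Sigma$ be the sum of $\rank M_{uv}$ over all their bars. Using the tree with the smallest sum, we get $h(T)\le K/2+\Sigma/(4t)$.

On the other hand, colour these bars properly, as edges of $H$, with colours $1,\dots,2t$, and permute the colours at random. Keep $uv$ if its colour is at most $\frac12\rank M_{uv}$. The kept bars, ordered by colour, satisfy \eqref{rankcond} with all $r_v=0$. Their expected number is $\Sigma/(4t)$. So Lemma \ref{lower} gives $h(T)\ge K/2+1+\Sigma/(4t)$, a contradiction.

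Hence a maximal forest of the multigraph has at least $m'/(4tD)$ edges. Adjoin the matrices $S_B$ along this forest. Each of its edges saves at least $\binom{D-2t}2\ge dD/4$ from the trivial bound $K|\B|/2$, for a total saving of at least $m'/\lambda$. After this, $q_u$ is determined for every hub with a home, and each free hub costs at most $d$.
\end{proof}

\subsection{One coordinate at a time}

Fix a substructure $T$ and write $R=R(A_T)$. A hub of $T$ is \emph{homeless} if it has no home in $\B_T$. Let $\nu(T)$ be the number of homeless hubs, and put
\[ \val(T)=K(|\B_T|-1)+\gamma\nu(T). \]

We cut each star of $A_T$ into \emph{blocks}, as in the principal partition of a matroid. If $\Pi$ is the union of the blocks already chosen in the star, the next block is a non-empty subset $\Gamma$ of the remaining arcs that minimises
\[ \frac{R(\Pi\cup\Gamma)-R(\Pi)}{|\Gamma|}. \]
This ratio is the \emph{price} $x_\Gamma\in[0,1]$ of $\Gamma$ and of each arc in it. By minimality, prices do not decrease along a star, and
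\begin{equation}\label{block}
R(\Pi\cup\Gamma)-R(\Pi\cup\Gamma_0)\le x_\Gamma|\Gamma\setminus\Gamma_0|\qquad\text{for all }\Gamma_0\subseteq\Gamma.
\end{equation}

For $x\ge0$, let $A(x)$ be the set of arcs of $T$ with price at most $x$, and let $e(x)=|A_T\setminus A(x)|$. Then $R(A(x))$ is the total price of $A(x)$. For $1\le i\le d$, obtain $A_i(x)$ from $A(x)$ by omitting the arcs that lie in stars of $A_T$ of rank at least $i$. Every $A_i(x)$ contains all pin arcs of $T$. Since a star has at most $t$ arcs, we have $A_i(x)=A(x)$ for $i>t$, and
\begin{equation}\label{int}
\int_0^1e(x)\,dx=R,\qquad\sum_{i=1}^d\int_0^1|A(x)\setminus A_i(x)|\,dx\le tR.
\end{equation}

Fix $i$ and write $n=D-i$. Let $\bar p_u$ consist of the last $n$ coordinates of $p_u$. Given $A'\subseteq A_T$, apply Lemma \ref{scene} to $\B_T$ and $Y_T$, where $I$ consists of the pairs (home of $u$, $u$) for the hubs that are not homeless and the pairs (body, head) for the arcs of $A'$. With $L,\tau,J$ as in that lemma and $\eta=|Y_T|-|J|$, define
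\[ \Phi_i(A')=\dim L-n+t(\tau-1)=(n+t)(\tau-1)+\eta,\qquad\partial_i(A')=K(\tau-1)+\gamma\eta. \]
Note that $\eta$ is at most the number of homeless hubs that are heads of no arc of $A'$. The definitions give
\begin{equation}\label{Phi}
\Phi_i(A')=\frac{n+t}K\,\partial_i(A')+\frac{d-n}{d+t}\,\eta,\qquad\Phi_i(A')\le\frac{\partial_i(A')}\gamma.
\end{equation}
For each class $C$, let $T_C$ be the substructure with body set $C$, hub set $\{u:(C,u)\in J\}$, and the arcs of $A'$ whose bodies lie in $C$. Then $\sum_C\nu(T_C)=\nu(T)-\eta$, so
\begin{equation}\label{parts}
\partial_i(A')=\val(T)-\sum_C\val(T_C).
\end{equation}

Obtain $\F_i$ from $\F_{i-1}$ by adjoining the $i$th rows of the $S_B$, $B\in\B_T$, and the $i$th coordinates of the $q_u$, $u\in Y_T$. Let $h_i$ be the transcendence degree of this extension. The last rows and coordinates are determined by skew-symmetry and by $\langle p_u,q_u\rangle=0$. Hence $h(T)=h_1+\dots+h_d$.

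\begin{lemma}\label{level}
If $n/(n+t)\le\theta\le1$, then
\[ h_i\le n+(1-\theta)\nu(T)+\int_0^\theta\Phi_i(A_i(x))\,dx. \]
\end{lemma}

\begin{proof}
Let $\sigma_B$ consist of the last $n$ entries of row $i$ of $S_B$, and let $z_u=q_u^{(i)}$. By skew-symmetry, these generate $\F_i$ over $\F_{i-1}$. If $B$ is the home of $u$, then $z_u-\langle\sigma_B,\bar p_u\rangle\in\F_{i-1}$. If the arc $a$ has body $B$ and head $u$, then $z_u-\langle\sigma_B,\bar p_u\rangle$ differs from $y_a^{(i)}$ by an element of $\F_{i-1}$.

Go through the blocks of $A_i(\theta)$ in order of price, respecting the order within each star, and adjoin their numbers $y_a^{(i)}$ to $\F_{i-1}$. Suppose that the arcs of $A'$ have been treated and that $\Gamma$ is the next block. Let $\Gamma_0$ consist of the arcs of $\Gamma$ whose equations already hold on the space $L$ of $A'$. For $a\in\Gamma_0$, the number $y_a^{(i)}$ lies in the current field. The star containing $\Gamma$ has rank less than $i$, so by (G) the space of linear relations among its vectors is defined over $\F_{i-1}$. By \eqref{block}, adjoining $\Gamma$ therefore costs at most $x_\Gamma|\Gamma\setminus\Gamma_0|$ in transcendence degree.

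Meanwhile $\Phi_i$ drops by at least $|\Gamma\setminus\Gamma_0|$. Indeed, if $\tau$ decreases, then $\Phi_i$ drops by at least $t\ge|\Gamma|$. If $\tau$ stays the same, then the arcs of $\Gamma\setminus\Gamma_0$ add distinct new pairs to $J$. Hence all the blocks together cost at most
\[ \int_0^\theta\bigl(\Phi_i(A_i(x))-\Phi_i(A_i(\theta))\bigr)dx. \]
Now let $L,\tau,\eta$ belong to $A_i(\theta)$. Adjoining all the $\sigma_B$ and $z_u$ costs at most a further $\dim L$, and
\[ \dim L-\theta\Phi_i(A_i(\theta))=n+\bigl(n-\theta(n+t)\bigr)(\tau-1)+(1-\theta)\eta\le n+(1-\theta)\nu(T).\qedhere \]
\end{proof}

\subsection{The arcs are sparse}

\begin{lemma}\label{sparse}
Every substructure $T$ satisfies $\mu(A_T)\le\val(T)$.
\end{lemma}

\begin{proof}
For a weight function $\omega$ on $A$ and a number $\Lambda\ge0$, call $T$ \emph{$(\omega,\Lambda)$-heavy} if
\[ \omega(A_T)-\Lambda R(A_T)>\val(T). \]
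Suppose that $0\le\omega\le b+3s$. Then $\omega\le4/3$ on proper arcs. Moreover, the arcs with a given body and a given head have total weight at most $61t<\gamma$. Indeed, they consist either of one pin arc, or of at most $w$ demands and, by (C1), fewer than $d$ other arcs, each of the latter having weight at most $60\eps$.

Let $T$ be an inclusionwise minimal $(\omega,\Lambda)$-heavy substructure. It has three properties.
\begin{enumerate}[(i)]
\item $|\B_T|\ge2$. With a single body, all heads would be homeless and would receive weight less than $\gamma$.
\item Each homeless hub receives weight more than $\gamma$. Otherwise it could be deleted.
\item $\partial_i(A')\le\omega(A_T\setminus A')$ for all $i$ and all $A'\subseteq A_T$. If some $T_C$ equals $T$, the left side is $0$. Otherwise no $T_C$ is heavy, and we use \eqref{parts} together with $\sum_CR(A_{T_C})=R(A')\le R(A_T)$.
\end{enumerate}
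Write $R=R(A_T)$ and $\nu=\nu(T)$. By (i), Lemma \ref{lower}, and Lemma \ref{level} with $\theta=1$,
\begin{equation}\label{key}
R+1\le\sum_{i=1}^d\int_0^1\Phi_i(A_i(x))\,dx.
\end{equation}
By \eqref{int}, \eqref{Phi} and (iii), the right side is at most $\omega_{\max}(d+t)R/\gamma$, where $\omega_{\max}$ is any upper bound for $\omega$ on proper arcs. In particular $R>0$.

In case (II), take $\omega=\mu$ and $\Lambda=0$. On proper arcs,
\[ \mu\le\frac Kk\Bigl(1+20\eps+\frac\delta{10}\Bigr)\le\frac K{(d+t)^2}=\frac\gamma{d+t}. \]
So \eqref{key} is impossible, and no substructure is $(\mu,0)$-heavy. This proves the lemma in case (II).

In case (I) we have $\mu=b+s$, and we need the following.

\begin{claim}\label{double}
In case (I) there is an absolute constant $C_0$ with the following property. If $2\le\alpha\le3$ and some substructure is $(b+\alpha s,\Lambda)$-heavy, then some substructure is $(b+(\alpha+C_0\eps)s,2\Lambda)$-heavy.
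\end{claim}

\begin{proof}
Put $\omega=b+\alpha s$, and let $T$ be minimal as above. Call a homeless hub \emph{exposed} at $x$ if it is the head of no arc of $A(x)$. Let $\zeta(x)$ be the number of exposed hubs, and let $M(x)=\omega(A_T\setminus A(x))$. The functions $e,\zeta,M$ vanish for $x\ge1$.

The terms $i\le t$ of \eqref{key} add up to $O(\eps)R$, by \eqref{int}, (iii) and the inequality in \eqref{Phi}. For $i>t$ we use (iii) and the identity in \eqref{Phi}, with $\eta\le\zeta(x)$. Since
\[ \sum_{n=1}^d\frac{n+t}K\le\frac12+\eps,\qquad\sum_{n=1}^d\frac{d-n}{d+t}\le\frac\gamma2, \]
we obtain
\begin{equation}\label{key2}
2R\le\int_0^1(M+\gamma\zeta)\,dx+O(\eps)R.
\end{equation}

Write $e=e_1+e_2$, where $e_1(x)$ counts the arcs of $T$ whose heads are exposed at $x$. By (ii), an exposed hub is the head of at least $3\gamma/4\ge d/2$ arcs, all of them proper. So these arcs have $s_a\le21\eps$ and $\omega_a\le1+63\eps$. Using (ii) again, we get $\gamma\zeta\le(1+63\eps)e_1$. Define
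\[ g=(1+63\eps)e_1-\gamma\zeta+e_2. \]
As $M\le(1+63\eps)e_1+\frac43e_2$, we have
\begin{equation}\label{g}
0\le e_2\le g,\qquad e\le g+\gamma\nu,\qquad M-\gamma\zeta\le\tfrac43g,\qquad M+\gamma\zeta\le(2+126\eps)e-\tfrac23g.
\end{equation}
The last inequality and \eqref{key2} give $\int_0^\infty g\,dx=O(\eps)R$. Since $R>0$, the second inequality then shows that $\nu\ge1$.

By averaging, there is an $x\in[0,R/(4\gamma\nu)]$ with $g(x)=O(\eps\gamma\nu)$. For this $x$,
\[ R(A(x))\le\int_0^xe\le O(\eps)R+R/4\le R/2. \]
Obtain $T'$ from $T$ by keeping only the arcs of $A(x)$ and deleting the exposed hubs. Then
\begin{equation}\label{loss}
\omega(A(x))-2\Lambda R(A(x))-\val(T')>-\bigl(M(x)-\gamma\zeta(x)\bigr)\ge-O(\eps\gamma\nu).
\end{equation}

It remains to compare $\gamma\nu$ with $s(A(x))$. Each body has at most $k=K$ demands, so $b(A_T)\le K|\B_T|$. As $T$ is heavy, this gives $\gamma\nu\le K+3s(A_T)$. By (ii) and $\nu\ge1$ we have $|\B_T|\ge\gamma/(61t)$. Also $\omega\le s/\eps$, and therefore
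\[ s(A_T)\ge\eps K(|\B_T|-1)\ge K/100. \]
Hence $\gamma\nu\le103\,s(A_T)$. Finally, \eqref{g} gives
\[ s(A_T\setminus A(x))\le21\eps e_1(x)+e_2(x)=O(\eps\gamma\nu). \]
So $s(A(x))\ge\gamma\nu/200$. By \eqref{loss}, raising $\alpha$ by a suitable $C_0\eps$ makes $T'$ heavy with $2\Lambda$ in place of $\Lambda$.
\end{proof}

Suppose that the lemma fails in case (I). Since $s(A_T)\ge\eps R(A_T)$, a counterexample $T$ is $(b+2s,\eps)$-heavy. Apply the claim $\lceil\log_2(2d)\rceil$ times. As $\eps\log d$ is small, $\alpha$ stays below $3$. We reach a $(b+\alpha s,\Lambda)$-heavy substructure with $\Lambda\ge2t$, and we take a minimal one. A non-empty star of proper arcs has weight at most $4t/3$ and rank at least $1$, so deleting it would preserve heaviness. Hence there are no proper arcs, which contradicts $R>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Take $T=T_0$, so that $\nu(T)=|U|$ and $R=R(A)$. Lemma \ref{sparse} and \eqref{parts} give $\partial_i(A')\le\val(T_0)-\mu(A')$. By \eqref{Phi},
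\[ \Phi_i(A')\le(n+t)(|\B|-1)+|U|-\frac{n+t}K\mu(A'). \]
Lemma \ref{level} with $\theta=n/(n+t)$ now yields
\[ h_i\le n|\B|+|U|-\frac nK\mu(A)+\frac{n+t}K\int_0^1\mu(A\setminus A_i(x))\,dx. \]
By \eqref{int}, the last terms add up to at most $\frac43(\frac12+O(\eps))R\le R$. Hence
\[ h(T_0)\le K|\B|/2+d|U|-\mu(A)/2+R. \]
Add $1-\lambda$ times this bound to $\lambda$ times the bound of Lemma \ref{short}, and compare the result with \eqref{low}. We get
\[ 2\phi(H)\le K|\B|+2d|U|-(1-\lambda)\mu(A)-2m, \]
and \eqref{count} finishes the proof.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{sec:proof}

We first express $\ell(B)$ through cuts. Let $B$ be a body of a closed graph $H$ with $\ell(B)>0$. By the max-flow min-cut theorem, there is a vertex set $Z\supseteq P(B)$ such that
\begin{equation}\label{cut}
w|Z|+|F_Z|=w|P(B)|+\capa(B)\le k-\ell(B),
\end{equation}
where $F_Z$ is the set of edges of $H$ between $B\setminus Z$ and $V(H)\setminus(B\cup Z)$. In particular $|Z|<\beta$, so $B\setminus Z$ is a non-empty subset of $B^\circ$. Note also that $|P(B)|<\beta/2$.

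\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
We may assume that $\delta\le1$. Choose $c$, respectively $c_\delta$, at most $c_0$ and so small that the vertex weight equals $1$ whenever $d$ is too small for Section \ref{sec:prop}. For those $d$ the statements follow from \cite[Theorem 1.2]{V}. It remains to show that $(k,w)$-connected graphs are globally rigid when $k$ and $w$ are as in (I) or (II).

Let $G$ be a counterexample with as many edges as possible on its vertex set. By Lemma \ref{wgl}(a), every weakly globally linked pair is adjacent. Also $G$ is $\beta$-connected, so Lemma \ref{vill} applies.

Let $V'$ be the set of non-simplicial vertices. It is non-empty, because $G$ is connected and not complete. If a maximal clique $Q$ contains a simplicial vertex, then $Q\cap V'$ separates that vertex from $V(G)\setminus Q$. Hence every maximal clique $Q$ satisfies
\begin{equation}\label{clique}
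Q\subseteq V'\quad\text{or}\quad|Q\cap V'|\ge\beta.
\end{equation}

Suppose that some $v\in V'$ is simplicial in $G[V']$. Let $Q_0$ be a maximal clique of $G$ that contains $v$ and its neighbours in $V'$. Every maximal clique $Q\ni v$ has $Q\cap V'\subseteq Q_0$, so $Q=Q_0$ by \eqref{clique} and Lemma \ref{vill}(a). This contradicts $v\in V'$. By Lemma \ref{vill}(b), there is therefore a vertex $v_0\in V'$ such that $N'=N_G(v_0)\cap V'$ has fewer than $K$ elements.

The vertex $v_0$ has two non-adjacent neighbours. By Lemma \ref{wgl}(b), they are not linked in $G-v_0$. So the closure $H$ of $G-v_0$ is not complete, and $2\phi(H)>K$. The minimum degree of $H$ is at least $k-1$, so $n_0=0$. We claim that every body $B$ of $H$ satisfies
\begin{equation}\label{ell}
\ell(B)\le|N'\cap B^\circ|.
\end{equation}

Assume that $\ell(B)>0$, and take $Z$ as in \eqref{cut}. A vertex of $H$ outside $B$ has at least $k-1-d>\beta$ neighbours outside $B$, so $V(H)\setminus(B\cup Z)\ne\emptyset$. We can thus disconnect $G$ by deleting $Z$, the edges of $G$ in $F_Z$, and either $v_0$ itself or its edges to $B^\circ$. By \eqref{cut},
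\[ \ell(B)\le\min\{w,\,|N_G(v_0)\cap B^\circ|\}. \]
This gives \eqref{ell} unless $B^\circ$ contains a neighbour $u$ of $v_0$ that is simplicial in $G$. In that case let $Q=N_G(u)\cup\{u\}$. The clique $Q-v_0$ has at least $k\ge\beta$ vertices, so it lies in a body. This body contains $u$ and is therefore $B$. By \eqref{clique}, we get $|N'\cap B|\ge\beta-1$, and hence $|N'\cap B^\circ|\ge\beta/2-1\ge w$. This proves \eqref{ell}.

Proposition \ref{prop} now gives $2\phi(H)\le|N'|<K$, a contradiction.
\end{proof}

\section{Extending the results}\label{sec:ext}

Proposition \ref{prop} also bounds the rank lost when edges are deleted. As in \cite{BBY}, such a bound leads to a packing theorem.

\begin{theorem}\label{pack}
Let $k$ and $w$ be as in (I) or (II), with $d$ sufficiently large. For every positive integer $\kappa$, every $(\kappa k,\kappa w)$-connected graph has $\kappa$ edge-disjoint spanning subgraphs that are rigid in $\R^d$.
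\end{theorem}

In case (I), the threshold $\kappa d(d+1)$ is that of \cite{BBY}, and it is sharp \cite{GJKV}. Vertex cuts, however, now only need size $O(d\log d)$, regardless of $\kappa$.

\begin{proof}
Let $G=(V,E)$ be such a graph, let $F\subseteq E$, and let $H$ be the closure of $G-F$. We show that
\begin{equation}\label{def}
\kappa\bigl(\phi(H)-K/2\bigr)\le|F|.
\end{equation}
Put $\psi_v=\deg_F(v)/\kappa$. Then $\psi(V)=2|F|/\kappa$. Since $G$ has minimum degree at least $\kappa k$, we have $\deg_H(v)+\psi_v\ge k$ for all $v$.

Suppose first that some body $B$ misses fewer than $\beta$ vertices. By (C1), each of these has degree less than $d+\beta$ in $H$, and so has $\psi_v\ge2d$. Thus $\phi(H)-K/2\le d|V\setminus B|\le\psi(V)/2$, as required.

Otherwise, let $B$ be a body with $\ell(B)>0$. Both sides of the cut in \eqref{cut} are non-empty. Hence
\[ \kappa w|Z|+|F_Z|+\kappa\psi(B^\circ)\ge\kappa k, \]
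which implies $\ell(B)\le\psi(B^\circ)$. We also have $d^{3/2}n_0\le\psi(U)$. Proposition \ref{prop} gives $2\phi(H)\le\psi(V)$, and \eqref{def} follows.

Taking $F=\emptyset$ shows that $G$ is rigid. So \eqref{def} says that $|F|\ge\kappa\bigl(r_d(G)-r_d(G-F)\bigr)$ for all $F\subseteq E$. By Edmonds' theorem \cite{E}, this is exactly the condition for the rigidity matroid of $G$ to have $\kappa$ disjoint bases.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\subsection{The optimal vertex weight}

Let $w_d$ be the supremum of the $w$ for which all $(d(d+1),w)$-connected graphs are globally rigid in $\R^d$. We have shown that
\[ cd/\log d\le w_d\le d/2+2. \]
We conjecture that $w_d=\Theta(d)$. The only source of the logarithm in our proof is the repeated use of Claim \ref{double}. Each use doubles $\Lambda$, and $\Lambda$ has to grow by a factor of $2d$.

\subsection{Highly connected orientations}

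It is shown in \cite[Section 4]{GJKV} that, for $j\ge2$ and $d=4j-4$, a graph on at least $\binom{d+1}2$ vertices has a $j$-connected orientation if it has two edge-disjoint spanning subgraphs that are rigid in $\R^d$. Combine this with case (II) of Theorem \ref{pack}, taking $\kappa=2$ and $\delta=1$. It follows that there is an absolute constant $C$ such that every $(Cj^2,j)$-connected graph has a $j$-connected orientation. This hypothesis allows vertex cuts of size linear in $j$, whereas the conditions in \cite{BBY,GJKV} ask for quadratic vertex-connectivity.

\end{document}
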